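\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\t{\theta}
\def\g{\gamma}
\def\e{\epsilon}
\def\End{\mathop{\rm End}}

\begin{document}

\title{\bf Tricritical Ising Model with Boundary Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We solve the boundary Yang--Baxter equation for the supersymmetric
$S$-matrices proposed by Fendley for the tricritical Ising model, allowing the
boundary to carry any finite number of states. We prove that every irreducible,
generically invertible solution describes a set of free Majorana fermions on the
boundary, and we give all these solutions in one closed formula. In particular,
the number of boundary states is a power of two. Supersymmetry follows from
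integrability: when the Bogomolnyi bound is saturated, each solution conserves
exactly one of the charges $Q_+\pm Q_-$, corrected by a boundary operator. We
parameterize the unitary solutions and show that all of them can be normalized to
satisfy boundary crossing-unitarity.
\end{abstract}

\section{Introduction}

Many boundaries of physical interest have internal states. The impurity spin of
the Kondo problem is the standard example, and boundary fermions occur naturally
in supersymmetric models. The entries of the reflection matrix are then
operators, and the boundary Yang--Baxter equation (BYBE) \cite{cher,skl,gz}
becomes a system of noncommutative functional equations. Particular solutions
can often be constructed, but it is much harder to find all of them.

In this paper we treat this problem for the scattering theory that Fendley
\cite{fendley} proposed for the supersymmetric perturbation of the tricritical
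Ising model (TIM). Its reflection matrices were first studied by De Martino and
Moriconi \cite{dm}, for a boundary with a single state. They found the solutions
which commute with $Q_+\pm Q_-$, together with further solutions which do not,
and they left one branch of the equations unexamined.

The one-state problem is now well understood. After earlier work on eight-vertex
models \cite{ak,liu}, Gao, Shu and Zou \cite{gsz} classified the $2\times2$
reflection matrices of the regular two-state $R$-matrices of difference form, a
class which contains Fendley's. For Zamolodchikov's kink description of the TIM
\cite{zam}, whose boundary amplitudes are due to Chim \cite{chim}, Nepomechie
\cite{nep} found that the conserved supercharge contains a term proportional to
$(-1)^F$; see also \cite{bpt,toth}.

Less is known when the boundary has several states. Solutions can be generated by
attaching bulk particles to a known boundary \cite{skl,warner}. Baseilhac and
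Koizumi \cite{bk} constructed a two-parameter solution with one complex boundary
fermion for the sine-Gordon model at its $N=2$ point, which is closely related to
one of Fendley's $S$-matrices. For the six-vertex model the problem is tied to
the representations of the $q$-Onsager algebra. Ito and Terwilliger \cite{it}
classified these for $q$ not a root of unity, which excludes the supersymmetric
point. To our knowledge, no classification with an arbitrary number of boundary
states has been given for any of Fendley's $S$-matrices.

We obtain such a classification, with no assumption of supersymmetry, of fermion
number conservation, or of regularity at zero rapidity. The irreducible solutions
are given by formula (\ref{R}) below. The main step is to show that the BYBE
forces the reflection matrix to act linearly on a finite set of Majorana
fermions. We also use three known ideas: the action of free-fermion weights as
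rotations \cite{kauf}, the determination of reflection matrices from boundary
charges \cite{warner,mn,dmac}, and the theory of pure spinors \cite{chev}.

Section 2 fixes the notation, and section 3 writes the $S$-matrix in terms of
Majorana fermions. In section 4 we construct the reflection matrices, their
supercharges and their scalar factors. In section 5 we prove that there are no
other irreducible solutions. Section 6 contains examples and section 7 our
conclusions. The crossing equation is reduced to a scalar one in the appendix.

\section{Generalities about the Scattering Matrix}

Solitons and antisolitons alternate along the half-line, so the vacuum at the
boundary fixes the type of every particle. We put $\tau=1$ if the particle next
to the boundary is a soliton and $\tau=-1$ otherwise. The remaining label is
boson or fermion, and spans $V=\mathbb C^2$ with basis $|B\rangle,|F\rangle$. We
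denote the Pauli matrices on $V$ by $X,Y,Z$ and set the mass to one.

Let $W$ be a finite-dimensional space of degenerate boundary states. A
\emph{solution} is a meromorphic function $R(\t)\in\End(V\otimes W)$, invertible
for generic $\t$, which satisfies the BYBE
\begin{equation}
S(u-v)R(u)S(u+v)R(v)=R(v)S(u+v)R(u)S(u-v)
\label{bybe}
\end{equation}
on $V\otimes V\otimes W$. The factors are ordered by position: $S$ acts on the
first two and $R$ on the last two.

A solution is \emph{irreducible} if its entries, which are operators on $W$,
have no common invariant subspace other than $0$ and $W$. It is \emph{unitary} if
$R(\t)$ is a unitary operator for real $\t$. Any solution is block triangular
with irreducible diagonal blocks. A unitary solution is a direct sum of
irreducible ones, because the orthogonal complement of an invariant subspace is
then invariant.

\subsection{Supersymmetry Algebra}

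On one particle the supercharges are \cite{fendley,dm}
\begin{equation}
Q_+=e^{\t/2}X,\qquad Q_-=e^{-\t/2}(\pm\cos\alpha\,X+\sin\alpha\,Y),
\label{susy}
\end{equation}
with the upper sign for solitons. The Bogomolnyi bound is saturated at
$\alpha=0$. On several particles one sums these operators, with a factor $Z$ for
each particle to the left of the one acted on.

\subsection{Clifford Algebras and Pure Spinors}

Let $M$ be a complex vector space with a nondegenerate symmetric form, and let
$Cl(M)$ be its Clifford algebra,
$\{\zeta,\tilde\zeta\}=2\langle\zeta,\tilde\zeta\rangle$. We write $\hat G$ for
$G$ with the sign of its odd part changed, and $G^t$ for $G$ with the order of
all factors reversed. We identify $Cl(M)$ with the exterior algebra $\Lambda M$
through an orthonormal basis. Then
\begin{equation}
\zeta G=\zeta\wedge G+\iota_\zeta G,\qquad
\hat G\zeta=\zeta\wedge G-\iota_\zeta G,
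\label{leftright}
\end{equation}
where $\iota_\zeta$ is contraction. We use two standard facts \cite{chev}.

\begin{itemize}
\item[(A)] Let $O$ be an orthogonal map of $M$. The solutions $G\in Cl(M)$ of
$(O\zeta)G=\hat G\zeta$, for all $\zeta\in M$, are the multiples of a single
product of non-null vectors. We call this product the \emph{lift} of $O$. For a
lift, $GG^t$ is a nonzero number.

\item[(B)] Give $M\oplus M$, with elements $\ell=(\zeta,\zeta')$, the form
$(\ell,\tilde\ell)=\langle\zeta,\tilde\zeta'\rangle+
\langle\zeta',\tilde\zeta\rangle$. An isotropic subspace has dimension at most
$\dim M$. If $L$ is isotropic of this maximal dimension, the equations
\begin{equation}
\iota_\zeta\Psi=\zeta'\wedge\Psi\qquad\mbox{for all }(\zeta,\zeta')\in L
\label{pure}
\end{equation}
have a nonzero solution, unique up to scale. These solutions, the \emph{pure
spinors}, are exactly the nonzero multiples of
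\begin{equation}
\Psi=\zeta_1\wedge\dots\wedge\zeta_\nu\wedge
\left(1+\omega+\tfrac12\,\omega\wedge\omega+\dots\right),
\qquad\omega\in\Lambda^2M,
\label{psi}
\end{equation}
with $\nu\geq0$ and independent $\zeta_i$. The corresponding $L$ consists of the
pairs $(\zeta,\iota_\zeta\omega+\sum_i c_i\zeta_i)$ with $\zeta$ orthogonal to
all the $\zeta_i$.
\end{itemize}

By (B), $L\cap(M\oplus0)$ is the kernel of an antisymmetric form on a space of
dimension $\dim M-\nu$. Therefore
\begin{equation}
\dim\big(L\cap(M\oplus 0)\big)\equiv\dim M-\nu \pmod 2 .
\label{parity}
\end{equation}

\section{Fendley's $S$-matrix}

The $S$-matrix of \cite{fendley}, in the notation of \cite{dm}, acts as
\begin{equation}
\begin{aligned}
S|BB\rangle&=a|BB\rangle-b|FF\rangle,&\quad
S|BF\rangle&=d|BF\rangle+c|FB\rangle,\\
S|FF\rangle&=a|FF\rangle+b|BB\rangle,&
S|FB\rangle&=d|FB\rangle-c|BF\rangle,
\end{aligned}
\end{equation}
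with
\begin{equation}
\frac ba=\frac{\sinh(\e+\frac12)\t}{\cosh\e\t},\qquad
\frac ca=\tanh\e\t,\qquad
\frac da=\frac{\cosh(\e+\frac12)\t}{\cosh\e\t}.
\end{equation}
Here $\e=\pm1$ in the saturated case and $\e=0$ in the non-saturated case.

On $V\otimes V$ introduce five anticommuting matrices of unit square,
\begin{equation}
\xi_1=X\otimes1,\quad \xi_2=-Y\otimes1,\quad
\g_1=Z\otimes X,\quad \g_2=Z\otimes Y,\quad \kappa=Z\otimes Z .
\end{equation}
The products $\g_1\xi_1=iY\otimes X$ and $\g_2\xi_2=iX\otimes Y$ square to $-1$.
They are equal on $|BB\rangle,|FF\rangle$ and opposite on
$|BF\rangle,|FB\rangle$. The addition formulas therefore give
\begin{equation}
S(\t)=\frac{a(\t)}{\cosh\e\t}\prod_{j=1}^N
\Big(\cosh\frac{q_j\t}2+\sinh\frac{q_j\t}2\,\g_j\xi_j\Big),
\label{S}
\end{equation}
with $N=2$, $q_1=\frac12$ and $q_2=\frac12+2\e$. Each factor is the Majorana form
of the critical Ising weights; see for instance \cite{sinha}.

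Since $\g_1\kappa=-i\,1\otimes Y$, $\g_2\kappa=i\,1\otimes X$ and
$\g_1\g_2=i\,1\otimes Z$, any reflection matrix has a unique expansion
\begin{equation}
R(\t)=\sum_{I\subset\{1,\dots,N\}}\g_I\,\kappa^{|I|}R_I(\t),
\qquad R_I(\t)\in\End W,
\label{exp}
\end{equation}
where $\g_I$ is the ordered product. We call the $R_I$ the entries of $R$.

It costs nothing to allow any $N$ in (\ref{S}) and (\ref{exp}), and any nonzero
real $q_j$ with $q_i\neq-q_j$. We then regard $\xi_j,\g_j,\kappa$ as abstract odd
Clifford generators, and $\End W$ as even and commuting with them. For $N=2$ the
even part of this Clifford algebra is $\End(V\otimes V)$, so (\ref{bybe}) keeps
its meaning. The case $N=1$, $q_1=\frac12$ is the kink $S$-matrix of \cite{zam},
with the middle vacuum at the boundary. There $i\g\xi$ flips the vacuum between
the last two kinks and $-i\g\kappa$ measures it. The scalar factor in (\ref{S})
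cancels from the BYBE, and we omit it except when discussing crossing.

We group the indices $j$ into \emph{classes} of equal $q_j$. The $\g_j$ of class
$k$ span a space $U_k$ of dimension $N_k$. The saturated case has two classes
with $N_k=1$, and the non-saturated case has one class with $N_k=2$.

Conjugation by $S(\t)$, denoted by $\rho_\t$, fixes $\kappa$ and is a rotation on
the other generators:
\begin{equation}
\rho_\t\xi_j=\frac{\xi_j+\sinh (q_j\t)\,\g_j}{\cosh q_j\t},\qquad
\rho_\t\g_j=\frac{\g_j-\sinh (q_j\t)\,\xi_j}{\cosh q_j\t}.
\label{rot}
\end{equation}
On $m$ particles let $\g_1^{(l)}=Z\otimes\dots\otimes Z\otimes X$ and
$\g_2^{(l)}=(-1)^{m-l}Z\otimes\dots\otimes Z\otimes Y$, with the last matrix at
position $l$, and let $\kappa=Z^{\otimes m}$ be the fermion parity. By
(\ref{rot}) the charges
\begin{equation}
Q_+^j=\sum_l e^{q_j\t_l}\g_j^{(l)},\qquad
Q_-^j=\sum_l(-1)^{m-l}e^{-q_j\t_l}\g_j^{(l)}
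\end{equation}
are conserved in the bulk. The supercharges (\ref{susy}) are
\begin{equation}
Q_+=Q_+^1,\qquad Q_-=\tau\cos\alpha\,Q_-^1+\sin\alpha\,Q_-^2 .
\label{phys}
\end{equation}

\section{Supersymmetry Preserving Reflection Matrices}

We begin with a single class, drop the index $k$, and put $y=q\t$. Let $E$ be a
space of $n\geq0$ boundary Majorana fermions, with orthonormal basis
$\chi_1,\dots,\chi_n$, and let $M=U\oplus E$. Write $\ell\in M\oplus M$ as
$\ell=(p+e,\,p'+e')$, with $p,p'\in U$ and $e,e'\in E$, and define
\begin{equation}
F_\ell(y)=p\cosh y+p'\sinh y+e+e's(y),\qquad s(y)=\sinh y\cosh y .
\label{F}
\end{equation}
For $e'=0$ this is a one-particle supercharge with a boundary term. Note that
\begin{equation}
\langle F_\ell(y),F_{\tilde\ell}(y)\rangle-
\langle F_\ell(-y),F_{\tilde\ell}(-y)\rangle=2s(y)\,(\ell,\tilde\ell).
\label{iso}
\end{equation}
Also, if $s(y)\neq0$, then $F_\ell(y)$ and $F_\ell(-y)$ together determine $\ell$.

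\begin{lemma}
Let $L$ be maximal isotropic, with pure spinor $\Psi=\sum\Psi_{IJ}\g_I\chi_J$ of
lowest degree $\nu$. For $s(y)\ne0$, the solutions $G\in Cl(M)$ of
\begin{equation}
F_\ell(-y)\,G=\hat G\,F_\ell(y)\qquad\mbox{for all }\ell\in L
\label{inter}
\end{equation}
are the multiples of
\begin{equation}
G_\Psi(\t)=\sum_{I,J}\Psi_{IJ}\;s(y)^{(|I|+|J|-\nu)/2}\,
(\cosh y)^{N-|I|}\;\g_I\chi_J .
\label{G}
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{leftright}), equation (\ref{inter}) reads
\[
\iota_{p\cosh y+e}\,G=(p'\sinh y+e's)\wedge G .
\]
Let $\Delta$ be the automorphism of $\Lambda M$ which multiplies $U$ by
$\sqrt s/\cosh y$ and $E$ by $\sqrt s$. With $G=\Delta H$ the equation becomes
$\sqrt s\,\Delta\big(\iota_{p+e}H-(p'+e')\wedge H\big)=0$. This is (\ref{pure}),
so $G$ is a multiple of $\Delta\Psi$, which is proportional to (\ref{G}).
\end{proof}

We call $\Psi$ \emph{admissible} if $G_\Psi(\t)$ is invertible for generic $\t$.
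In that case $F_\ell(y)=0$ implies $F_\ell(-y)=0$, and hence $\ell=0$. Thus
$\ell\mapsto F_\ell(y)$ is a bijection from $L$ to $M$ for generic $y$, and
$G_\Psi(\t)$ is the lift of the orthogonal map
\begin{equation}
O_\t:\ F_\ell(y)\longmapsto F_\ell(-y).
\label{O}
\end{equation}
We call an admissible $\Psi$ \emph{minimal} if $U$ and the spaces $O_\t U$ span
$M$. This says that no boundary fermion decouples.

Now choose an admissible $\Psi_k$, with $n_k$ boundary fermions, for each class.
Let $\delta\in\{0,1\}$ be the parity of $\sum_k\nu_k$. If $\delta=1$, add one
more fermion $\chi_0$. Represent all $D=\sum_kn_k+\delta$ boundary fermions as
$\chi_l=\kappa\,\Gamma_l$, where the $\Gamma_l$ are anticommuting matrices of unit
square on $W$. For any nonzero meromorphic function $f$ put
\begin{equation}
\boxed{\;R(\t)=f(\t)\,\Big(\prod_k G_{\Psi_k}(\t)\Big)\,\chi_0^{\,\delta}\;}
\label{R}
\end{equation}
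This element is even, so it is of the form (\ref{exp}). By (\ref{inter}),
\begin{equation}
F_\ell(-q_k\t)\,R(\t)=R(\t)\,F_\ell(q_k\t)\qquad\mbox{for all }\ell\in L_k .
\label{interR}
\end{equation}

\begin{theorem}
The matrix (\ref{R}) satisfies the BYBE.
\end{theorem}

\begin{proof}
Factors which belong to different classes commute up to a sign, and so does
$\chi_0$. Sorting them produces the same sign on both sides of (\ref{bybe}). It
is therefore enough to prove (\ref{bybe}) for one class, with $R$ replaced by
$G_\Psi$. We work in $Cl(\Xi\oplus M)$, where $\Xi$ is the span of the $\xi_j$.
For $p\in U$, let $\bar p\in\Xi$ be obtained by replacing $\g_j$ with $\xi_j$.

Take $\ell_0,\ell_1\in L$ with $e_0'=e_1$. Such pairs form a space of dimension
at least $2(N+n)-n=\dim(\Xi\oplus M)$. With $x=qu$ and $y=qv$, define the
two-particle charge
\begin{equation}
\begin{aligned}
\Phi(x,y)&=\overline{A(x,y)}+F_{\ell_0}(y)+s(x)F_{\ell_1}(y),\\
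A(x,y)&=p_0\sinh x+p_0'\cosh x-p_1\cosh x\cosh^2y-p_1'\sinh x\sinh^2y .
\end{aligned}
\end{equation}
We extend $O_v$ by the identity on $\Xi$ and claim that
\begin{equation}
O_v\Phi(x,y)=\Phi(x,-y),\qquad \rho_{u-v}\Phi(x,y)=\Phi(y,x).
\label{cov}
\end{equation}
The first relation holds because $A$ is even in $y$. For the second, note that
the $E$ component of $\Phi$ is $e_0+(s(x)+s(y))e_1+s(x)s(y)e_1'$, which is
symmetric. Let $B(x,y)$ be the $U$ component. By (\ref{rot}), what remains to be
shown is
\[
\sinh(x-y)\,A(x,y)=\cosh(x-y)\,B(y,x)-B(x,y),
\]
and the same equation with $x\leftrightarrow y$. The coefficients of $p_0$ and
$p_0'$ are the identities
\begin{align*}
\sinh(x-y)\sinh x&=\cosh(x-y)\cosh x-\cosh y,\\
\sinh(x-y)\cosh x&=\cosh(x-y)\sinh x-\sinh y .
\end{align*}
Exchange $x$ and $y$ in these, and multiply them by $\sinh x\sinh y$ and
$\cosh x\cosh y$ respectively. This gives the coefficients of $p_1'$ and $p_1$,
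and proves (\ref{cov}).

Suppose that $\Phi(x,y)=0$ at a generic point. Then $\Phi(y,x)=0$ as well, so
$\ell_0+s(x)\ell_1=\ell_0+s(y)\ell_1=0$, and $\ell_0=\ell_1=0$. By the dimension
count, the vectors $\Phi(x,y)$ fill $\Xi\oplus M$.

Each side of (\ref{bybe}) is the lift of an orthogonal map, and by (\ref{cov})
both maps send $\Phi(x,y)$ to $\Phi(-x,-y)$. By (A) the two sides are
proportional. They have the same value of $GG^t$, since this number is
multiplicative. Their ratio is therefore a constant sign. At $u=v$ the two sides
coincide, so the sign is $+1$.
\end{proof}

\subsection{Boundary Supersymmetry}

For $p=\sum_j p^j\g_j$ write $Q_\pm[p]=\sum_jp^jQ^j_\pm$. We look for conserved
charges of the form
\begin{equation}
{\cal Q}=Q_+[p_+]+Q_-[p_-]+\kappa\,\beta,\qquad p_\pm\in U_k,\quad
\beta\in\End W .
\label{Q}
\end{equation}

\begin{theorem}
For the matrix (\ref{R}), the pairs $(p_+,p_-)$ which extend to a conserved charge
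(\ref{Q}) form a space of dimension exactly $N_k$. If $N_k=1$, or if $\Psi_k$ is
real, they are the pairs $p_-=hp_+$ for a matrix $h\in O(N_k)$. If moreover
$\Psi_k$ is minimal, then $\det h=(-1)^{n_k+\nu_k}$.
\end{theorem}

\begin{proof}
The charge ${\cal Q}$ is conserved by $S$, and $R$ commutes with $\g_j^{(l)}$ for
$l<m$. So conservation means $RF(y)R^{-1}=F(-y)$, where
$F(y)=p\cosh y+p'\sinh y+\kappa\beta$, $p=p_++p_-$ and $p'=p_+-p_-$. Squaring
and taking the trace gives $\langle p,p'\rangle=0$. The allowed pairs $(p,p')$
thus form an isotropic space, of dimension at most $N$.

Conversely, by (\ref{interR}) each $\ell\in L$ with $e'=0$ gives a conserved
charge. These $\ell$ form the orthogonal complement of $L+(E\oplus0)$, which has
dimension $N+\dim\big(L\cap(E\oplus0)\big)$. On this space the kernel of
$\ell\mapsto(p,p')$ is $L\cap(E\oplus0)$, so the image has dimension $N$.

Isotropy says that $\langle p_+,p_+\rangle=\langle p_-,p_-\rangle$. For $N=1$,
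or over the reals, the image is therefore the graph of an orthogonal matrix $h$.
If $(e,0)\in L$, then $O_\t e=e$, so $e$ is orthogonal to $U$ and to every
$O_\t U$. For minimal $\Psi$ this forces $e=0$. Then
$\ker(h-1)\simeq L\cap(M\oplus0)$, and (\ref{parity}) gives
$\det h=(-1)^{N-\dim\ker(h-1)}=(-1)^{n+\nu}$.
\end{proof}

\begin{itemize}
\item {\em The Saturated Case} ($\e=\pm1$)

Apply the theorem to the class of $\g_1$. Up to scale, exactly one combination
of $Q_+$ and $Q_-$ extends to a conserved charge. For minimal $\Psi_1$ this
charge is
\begin{equation}
{\cal Q}=Q_++\tau(-1)^{n_1+\nu_1}Q_-+\kappa\beta .
\label{satQ}
\end{equation}

\item {\em The Non-Saturated Case} ($\e=0$)

All four charges $Q^j_\pm$ have spin $\pm\frac12$, and two combinations of them
survive. The $S$-matrix commutes with (\ref{susy}) for every $\alpha$. For real
$\Psi$, (\ref{phys}) shows that $Q_+\pm Q_-$ extends to a conserved charge
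precisely when $h\g_1=\pm(\tau\cos\alpha\,\g_1+\sin\alpha\,\g_2)$. The boundary
thus selects one value of $\alpha$ modulo $\pi$.
\end{itemize}

\subsection{Unitarity and Boundary Crossing-Symmetry}

Let $\Psi$ have real coefficients, so that $L$ is real. For real $\t\neq0$ and
real $\ell\in L$, (\ref{iso}) gives $|F_\ell(y)|=|F_\ell(-y)|$. Hence (\ref{O})
defines a real orthogonal map, and by Lemma 1 its lift is $G_\Psi$. In
particular, every real pure spinor is admissible. From (\ref{G}) we read off that
$G_\Psi(\t)^t=(-1)^{\lfloor\nu/2\rfloor}G_\Psi(-\t)$, and that the number
$G_\Psi G_\Psi^t$ equals
\begin{equation}
{\cal N}_\Psi(\t)=\sum_{I,J}\Psi_{IJ}^2\;s(y)^{|I|+|J|-\nu}\,
(\cosh y)^{2(N-|I|)} .
\end{equation}
This function is even, and strictly positive on the real axis.

Take all the $\Psi_k$ real and all generators Hermitian. Write $R=f\,{\cal G}$,
and include in $\cal G$ a factor $i$, if needed, so that
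${\cal G}(\t)^\dagger={\cal G}(-\t)$ for real $\t$. The condition
$R(\t)R(-\t)=1$ becomes
\begin{equation}
f(\t)f(-\t)\,{\cal N}(\t)=1,\qquad {\cal N}=\prod_k{\cal N}_{\Psi_k}.
\label{unit}
\end{equation}
For Fendley's $S$-matrices we show in the appendix that crossing-unitarity
reduces, for every matrix (\ref{R}), to one and the same scalar equation:
\begin{equation}
f\Big(\frac{i\pi}2-\t\Big)=w(\t)\,f\Big(\frac{i\pi}2+\t\Big),\qquad
w(\t)=\frac{2a(2\t)}{\cosh2\e\t}\prod_{j=1}^2\cosh\Big(q_j\t+\frac{i\pi}4\Big).
\label{cross}
\end{equation}

We allow any meromorphic bulk factor $a$ for which
$S(\t)^\dagger=S(-\t)=S(\t)^{-1}$ on the real axis, with $a(0)=1$ and with a phase
of at most polynomial growth. The function $w$ is the eigenvalue of $S(2\t)$ on a
constant vector, and $w(0)=1$. So $\log w$ is odd and imaginary for real $\t$.
Following \cite{gz} we put $f=Z_1Z_2$, with
\begin{align}
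Z_1(\t)&=\exp\left[-\int_{-\infty}^\infty\frac{d\t'}{2\pi}\,
\frac{\log{\cal N}(\t')}{\cosh(\t-\t'-\frac{i\pi}2)}\right],
&&0<{\rm Im}\,\t<\pi,\\
Z_2(\t)&=\exp\left[-\int_{-\infty}^\infty\frac{d\t'}{2\pi}\,
\frac{\log w(\t')}{\cosh(\t-\t')}\right],
&&|{\rm Im}\,\t|<\frac\pi2 .
\end{align}
To check this, let $H$ be the convolution of $1/(2\pi\cosh\t)$ with a
real-analytic function $\varphi$ of polynomial growth. Then $H$ has the parity of
$\varphi$, and the residue theorem gives
$H(\t+\frac{i\pi}2)+H(\t-\frac{i\pi}2)=\varphi(\t)$. It follows that $Z_1$ solves
(\ref{unit}) and satisfies $Z_1(i\pi-\t)=Z_1(\t)$. Likewise $Z_2$ solves
(\ref{cross}) and satisfies $Z_2(\t)Z_2(-\t)=1$.

These relations continue $f$ meromorphically to the whole plane. It has neither
zeros nor poles for $0\leq{\rm Im}\,\t\leq\frac\pi2$. Since $f(\t)^*=f(-\t)$ for
real $\t$, the matrix $R$ is unitary. Any other solution of (\ref{unit}) and
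(\ref{cross}) differs from this one by a CDD factor.

\section{General Reflection Matrices}

We now start from the BYBE alone and show that the construction of section 4 is
exhaustive.

\begin{theorem}
The irreducible solutions of the BYBE are exactly the matrices (\ref{R}) in which
every $\Psi_k$ is minimal and the $\Gamma_l$ act irreducibly on $W$. In particular
\[
\dim W=2^{\lfloor D/2\rfloor}.
\]
The solution determines each $\Psi_k$ up to scale and orthogonal changes of basis
in $E_k$. It can be made unitary, by a choice of $f$ and of the scalar product on
$W$, if and only if the $\Psi_k$ can be chosen real.
\end{theorem}

\begin{proof}
Let $R$ be an irreducible solution. Let $\cal A$ be the algebra generated by the
$\g_j$, $\kappa$ and $\End W$, and let $\cal B$ be the subalgebra generated by
$\kappa$ and $\End W$. In this proof $O_\t$ denotes conjugation by $R(\t)$. It
preserves $\cal A$ and fixes the $\xi_j$, while $\rho_\t$ fixes $\cal B$
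pointwise. Put
\[
c^j_\pm=1/\cosh q_j(u\pm v),\qquad t^j_\pm=\tanh q_j(u\pm v).
\]
Conjugate $\xi_i$ by the two sides of (\ref{bybe}) and use (\ref{rot}). The terms
$c^i_+c^i_-\xi_i$ cancel, leaving
\begin{equation}
c^i_+t^i_-\,\g_i+t^i_+\,\rho_{u-v}O_u\g_i
=O_v\big(c^i_-t^i_+\,\g_i+t^i_-\,\rho_{u+v}O_u\g_i\big).
\label{master}
\end{equation}

\medskip\noindent\emph{Step 1: $O_u\g_i$ is linear in the $\g_j$.}
Expand $O_u\g_i=\sum_I\g_I\,\eta_I(u)$ with $\eta_I(u)\in\cal B$. Let $I$ be a
nonempty set which is maximal among those with $\eta_I\not\equiv0$. Only $\eta_I$
contributes to the coefficient of $\xi_I$ in (\ref{master}), and we get
\begin{equation}
O_v\,\eta_I(u)=\lambda(u,v)\,\eta_I(u),\qquad
\lambda(u,v)=\frac{t^i_+}{t^i_-}\prod_{j\in I}\frac{t^j_-}{t^j_+}.
\label{eig}
\end{equation}
For fixed $v$ the map $O_v$ has finitely many eigenvalues, because $\cal A$ is
finite-dimensional. Hence $\lambda$ does not depend on $u$, and the limit
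$u\to+\infty$ shows that $\lambda=1$.

Now let $u\to v$. If $|I|\geq2$ then $\lambda\to0$, which is impossible. If
$I=\{j\}$ then
\[
\lambda\to\frac{q_j\tanh2q_iv}{q_i\tanh2q_jv},
\]
and this is identically $1$ only for $q_j=q_i$. In that case $\eta_{\{j\}}(u)$ is
an even element of $\cal B$, that is, an operator on $W$, and by (\ref{eig}) it
commutes with every $R(v)$. By Schur's lemma it is a number. Thus for $z\in U_k$,
\begin{equation}
O_uz=r(u)z+\eta(u)z,
\label{lin}
\end{equation}
with linear maps $r(u):U_k\to U_k$ and $\eta(u):U_k\to\kappa\End W$.

Insert (\ref{lin}) into the part of (\ref{master}) which contains no $\xi_j$.
Multiply by $\cosh(x+y)\cosh(x-y)$, where $x=q_ku$ and $y=q_kv$. The result is
\begin{equation}
\begin{gathered}
O_vF(y)=F(-y),\\
F(y)=\sinh(x+y)\,z+\sinh(x-y)\,r(u)z+\big(s(x)-s(y)\big)\,\eta(u)z .
\end{gathered}
\label{key}
\end{equation}

\medskip\noindent\emph{Step 2: the boundary operators are Majorana fermions.}
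Let $E_k$ be the span of all $\eta(u)z$ with $z\in U_k$, and let
$M_k=U_k\oplus E_k$. This space is spanned by $U_k$ and the $O_uU_k$. By
(\ref{lin}) and (\ref{key}) it is invariant under every $O_v$, and hence under
$O_v^{-1}$.

Elements of $\kappa\End W$ anticommute with the $\g_j$. So for $z\in U_k$ and
$\zeta\in M_{k'}$ the anticommutator $\{z,\zeta\}$ is a number, which vanishes if
$k\neq k'$. The same is then true of
\[
\{O_uz,\zeta\}=O_u\{z,O_u^{-1}\zeta\}.
\]
The anticommutator therefore defines a bilinear form on $\sum_kM_k$, for which
the $M_k$ are mutually orthogonal and the $O_v$ are isometries.

This form is nondegenerate. Indeed, its radical is invariant under the $O_v$ and
consists of elements $\kappa\beta$, where the matrices $\beta$ anticommute and
square to zero. Such matrices have a nonzero common kernel $W_0$. For
$\kappa\beta$ in the radical we have $\kappa\beta\,R(v)=R(v)\,\kappa\beta'$, with
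$\kappa\beta'$ again in the radical. In components,
$\beta R_I(v)=\pm R_I(v)\beta'$. So $W_0$ is invariant under the entries of $R$.
Thus $W_0=W$ and the radical is zero.

\medskip\noindent\emph{Step 3: the pure spinors.}
Let $L_k$ be the space of all $\ell\in M_k\oplus M_k$ such that
$O_vF_\ell(y)=F_\ell(-y)$ for all $v$. It is isotropic by (\ref{iso}). By
(\ref{key}) it contains the elements
\begin{equation}
\begin{aligned}
p&=\sinh x\,(1+r(u))z,&\qquad e&=s(x)\,\eta(u)z,\\
p'&=\cosh x\,(1-r(u))z,& e'&=-\eta(u)z .
\end{aligned}
\label{gen}
\end{equation}
At a fixed generic $v$ the corresponding vectors $F(y)$ span $M_k$. The choice
$u=v$ gives $z\sinh2y$, hence all of $U_k$, and generic $u$ then gives all of
$E_k$. So $\dim L_k\geq\dim M_k$. It follows that $L_k$ is maximal isotropic and
is spanned by (\ref{gen}).

Let $\Psi_k$ be its pure spinor. The lift of $O_v|_{M_k}$ solves (\ref{inter}),
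so by Lemma 1 it is $G_{\Psi_k}(v)$. Hence $\Psi_k$ is admissible, and it is
minimal by the definition of $M_k$.

\medskip\noindent\emph{Step 4: the remaining factor.}
Put $G=\prod_kG_{\Psi_k}$, which has parity $\delta$, and $C(v)=G(v)^{-1}R(v)$.
For $\zeta\in\bigoplus_kM_k$ we have $(O_v\zeta)G=\hat G\zeta$ and
$(O_v\zeta)R=R\zeta$. So $C$ has parity $\delta$ and satisfies
$\zeta C=(-1)^\delta C\zeta$. Taking $\zeta=\g_j$ shows that $C(v)\in\cal B$, so
$C(v)$ commutes with $S$.

Both $R=GC$ and, by the proof of Theorem 1, $G$ satisfy (\ref{bybe}). Comparing
the two equations gives $C(u)C(v)=C(v)C(u)$. If $\delta=0$, then $C(u)$ is an
operator on $W$ which commutes with every $R(v)$, and so it is a number. If
$\delta=1$, the same argument applies to all products $C(u)C(u')$. Then
$C(u)=f(u)\chi_0$, where $\chi_0\in\kappa\End W$ has unit square and anticommutes
with all the $M_k$. This proves (\ref{R}). The entries of $R$ lie in the algebra
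generated by the $\Gamma_l$, which must therefore act irreducibly.

\medskip\noindent\emph{Step 5: converse, uniqueness and unitarity.}
Suppose that the $\Psi_k$ in (\ref{R}) are minimal. The algebra generated by the
$\g_j$, $\kappa$ and the entries of $R$ contains $R\g_jR^{-1}$. It therefore
contains every $E_k$, then every $G_{\Psi_k}$, and finally $\chi_0$. So the
entries of $R$ generate all the $\Gamma_l$, and $R$ is irreducible if these are.
Moreover $M_k$ and $L_k$ are recovered from $R$ as in steps 2 and 3, which gives
uniqueness.

If $R$ is unitary, then $O_u\g_j$ is Hermitian for real $u$. Thus $r(u)$ is real
and $\eta(u)\g_j$ is Hermitian. So $E_k$ has an orthonormal basis of Hermitian
elements, and in this basis the vectors (\ref{gen}) with $z=\g_j$ are real. Hence
$L_k$ is real, and $\Psi_k$ can be taken real. The converse was shown in section
4.2.
\end{proof}

By Theorem 3, the results of section 4.1 hold for every irreducible integrable
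boundary, and those of section 4.2 for every unitary one.

We can now count the unitary solutions. A real maximal isotropic $L$ is a graph,
\begin{equation}
\zeta-\zeta'=g\,(\zeta+\zeta'),\qquad g\in O(N+n),
\end{equation}
and by (\ref{leftright}) its pure spinor is the lift of $g$. \emph{This spinor is
minimal exactly when the spaces $g^lU$, $l\geq0$, span $M$.}

To see this, note that (\ref{key}) holds for the maps (\ref{O}), by Theorem 1.
The span of $U$ and the $O_\t U$ is therefore invariant under all $O_\t$. So
minimality fails precisely when some nonzero real subspace of $E$ is invariant
under all $O_\t$. Let $\Pi$ be the orthogonal projector on a real subspace of
$E$. Since $\Pi F_\ell=F_{\Pi\ell}$, it commutes with all $O_\t$ if and only if
it preserves $L$, that is, if and only if it commutes with $g$. This proves the
claim.

Below we identify solutions which differ by a scalar factor, by a change of basis
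in $W$, or by $R\to ZRZ$. The last operation is $\Gamma_l\to-\Gamma_l$. It
exchanges the two irreducible Clifford modules when $D$ is odd.

\begin{itemize}
\item {\em The Saturated Case} ($\e=\pm1$)

Each class gives an orthogonal matrix $g_k$ with cyclic vector $\g_k$. By the
spectral theorem, such a pair is determined by its spectral measure. The
irreducible unitary solutions are thus in bijection with \emph{ordered pairs of
finitely supported probability measures on the unit circle, each invariant under
complex conjugation}. The $k$-th measure has $n_k+1$ atoms and depends on $n_k$
real parameters, and $\det g_k=(-1)^{\nu_k}$.

\item {\em The Non-Saturated Case} ($\e=0$)

The irreducible unitary solutions are in bijection with the matrices
$g\in O(n+2)$, $n\geq0$, for which the plane $U$ is cyclic, modulo conjugation by
$O(n)$. Cyclicity makes this action free, so there are
$\dim O(n+2)-\dim O(n)=2n+1$ real parameters.
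\end{itemize}

\section{Boundaries with One and Two States}

We take $\tau=1$. A boundary with one state has $D\leq1$, and we may set
$\chi=\kappa$. For a class with $N_k=1$, formula (\ref{G}) gives $G\propto1$ or
$G\propto\g$ when $n_k=0$. When $n_k=1$ it gives $G\propto1+A\sinh y\,\g\chi$ or
$G\propto\g+A\cosh y\,\chi$. After rescaling $A$, the complete list in the
saturated case is
\begin{equation}
1+A\sinh (q_2\t)\,X,\quad Z+A\cosh (q_2\t)\,Y,\quad
1+A\sinh\frac\t2\,Y,\quad Z+A\cosh\frac\t2\,X,
\label{list}
\end{equation}
including the limits $A\to\infty$. These are the four families of \cite{dm}, so
the branch left aside there contains no further invertible solution.

The first two families commute with $Q_+\pm Q_-$. For $A\neq0$ the last two do
not, but they conserve
\begin{equation}
Q_+-Q_-+\frac{2i}A\,\kappa\qquad\mbox{and}\qquad Q_++Q_-+\frac2A\,\kappa
\end{equation}
respectively, in agreement with (\ref{satQ}). These charges have the form found
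in \cite{nep} for the kink theory.

In the non-saturated case with $n=1$, every nonzero even element of $\Lambda M$
is a pure spinor. Formula (\ref{G}) then gives
\[
R\propto A_0\cosh\frac\t2+A_3\sinh\frac\t2\,Z+\sinh\t\,(A_1X+A_2Y),
\]
again as in \cite{dm}.

A boundary with two states has $D=2$ or $3$. The largest families have three
parameters in the saturated case and seven in the non-saturated case. As an
example, couple $\g_1$ to a chain of three fermions and leave $\g_2$ uncoupled:
\[
\nu=0,\qquad \omega=A_1\g_1\chi_1+A_2\chi_1\chi_2+A_3\chi_2\chi_3 .
\]
With $\Gamma_l=\sigma_l$, the Pauli matrices on $W$, we find
\begin{equation}
\begin{aligned}
R(\t)\propto{}&1-iA_1\sinh\frac\t2\;Y\otimes\sigma_1
+\frac i2\sinh\t\;1\otimes(A_2\sigma_3+A_3\sigma_1)\\
&+\frac{A_1A_3}2\sinh\t\,\sinh\frac\t2\;Y\otimes1 .
\end{aligned}
\end{equation}
This solves the BYBE for all three values of $\e$. For real nonzero $A_l$ it is
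irreducible and can be normalized to be unitary. It conserves
\begin{equation}
{\cal Q}=Q^1_+-Q^1_--\frac2{A_1}\,\kappa\Big(\sigma_1+\frac{A_2}{A_3}\sigma_3\Big).
\end{equation}
For a chain of any length with real nonzero couplings, $\g_1$ is cyclic for
$\omega$, and hence for its Cayley transform $g$. So every power of two occurs as
$\dim W$.

\section{Discussion and Conclusions}

We have found all irreducible, generically invertible reflection matrices for
Fendley's $S$-matrices with finitely many boundary states. Each is built from one
pure spinor for every distinct exponent $q_j$ in the bulk. Each conserves half of
the fermionic charges $Q^j_\pm$, once boundary terms are allowed. For the unitary
solutions we gave the parameter spaces and the minimal scalar factors. Theorems
1--3 hold for any number of Majorana factors in (\ref{S}).

The classification does not cover reflection matrices which are singular for all
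$\t$, nor the off-diagonal blocks of reducible non-unitary solutions. It also
does not cover infinite-dimensional $W$, since step 1 relies on a finite
spectrum.

Our results concern the scattering theory. They do not decide whether Fendley's
$S$-matrix has the TIM as its ultraviolet limit, and they do not identify the
conformal boundary conditions behind the solutions (\ref{R}). A thermodynamic
Bethe ansatz based on (\ref{S}) would be the natural way to address both
questions.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we derive (\ref{cross}). We use the crossing-unitarity condition of
\cite{gz} with the charge conjugation phases of \cite{dm}, $C^{B\bar B}=1$ and
$C^{F\bar F}=-i$. It reads
\begin{equation}
K(\t)=S(2\t)K(-\t),\qquad K(\t)=R\Big(\frac{i\pi}2-\t\Big)|\Omega\rangle,\qquad
|\Omega\rangle=|BB\rangle-i|FF\rangle,
\label{K}
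\end{equation}
where $K$ is a vector in $V\otimes V$ with coefficients in $\End W$.

One has $\g_j\xi_j|\Omega\rangle=-i|\Omega\rangle$ for $j=1,2$. The matrix
$\g_I\kappa^{|I|}$ anticommutes with $\g_j\xi_j$ if $j\in I$, and commutes with
it otherwise. The four vectors $\g_I\kappa^{|I|}|\Omega\rangle$ therefore form an
eigenbasis of $S(2\t)$. Using
$\cosh y\pm i\sinh y=\sqrt2\cosh(y\pm\frac{i\pi}4)$, equation (\ref{K}) becomes
\begin{equation}
R_I\Big(\frac{i\pi}2-\t\Big)=w(\t)\prod_{j\notin I}
\frac{\cosh(q_j\t-\frac{i\pi}4)}{\cosh(q_j\t+\frac{i\pi}4)}\;
R_I\Big(\frac{i\pi}2+\t\Big).
\label{KI}
\end{equation}
By (\ref{G}), the entries of (\ref{R}) have the form
\begin{equation}
R_I(\t)=f(\t)\,P_I(\t)\prod_{j\notin I}\cosh q_j\t ,
\end{equation}
where $P_I$ is a polynomial in the $\sinh2q_j\t$ with coefficients in $\End W$.
Since $2q_j$ is an odd integer, $P_I(i\pi-\t)=P_I(\t)$. Since
$q_j\equiv\frac12$ modulo $2$,
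\begin{equation}
\frac{\cosh q_j(\frac{i\pi}2-\t)}{\cosh q_j(\frac{i\pi}2+\t)}
=\frac{\cosh(q_j\t-\frac{i\pi}4)}{\cosh(q_j\t+\frac{i\pi}4)} .
\end{equation}
So for every nonzero entry $R_I$, equation (\ref{KI}) is equivalent to
(\ref{cross}).

\end{document}
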